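# A short proof of Marberg's four-bases theorem for Hopf monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg showed that a commutative, cocommutative, strongly linearized Hopf monoid has four bases analogous to the classical bases of symmetric functions. We prove this directly from the axioms. All eight product and coproduct formulas follow from two matrix identities by inverting, transposing and conjugating. Strong linearization is needed only to show that a diagonal matrix is invertible. For that step, a test on two-element subsets replaces the structure theory in the original proof. The same test yields Marberg's two characterizations of strongly linearized Hopf monoids.

## 1. The theorem

Let $\mathbb K$ be a field of characteristic zero. Let $P$ be a set species with every $P[I]$ finite and $P[\varnothing]=\{1\}$. Throughout, $H=\mathbb KP$ is a commutative connected Hopf monoid that is *linearized* in $P$. This means that for $I=S\sqcup T$, $a\in P[S]$, $b\in P[T]$ and $x\in P[I]$,

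$$\nabla_{S,T}(a\otimes b)=ab\in P[I],\qquad \Delta_{S,T}(x)=x'\otimes x''\ \text{ with }x'\in P[S],\ x''\in P[T].$$

Write $x|_S=x'$. If $H$ is cocommutative, then $x''=x|_T$. Whether or not it is, the first tensor factors in the counit, coassociativity and compatibility axioms give

$$x|_I=x,\qquad (x|_S)|_R=x|_R\quad(R\subseteq S),\qquad (ab)|_R=a|_{R\cap S}\;b|_{R\cap T}\quad(R\subseteq I).\tag{1}$$

In particular $(ab)|_S=a$ and $(ab)|_T=b$, so the map $(a,b)\mapsto ab$ is injective.

An element $x\in P[I]$ is *irreducible* if $I\ne\varnothing$ and $x$ is not a product $ab$ with $S,T$ both nonempty. Factoring repeatedly shows that every element is a product of irreducibles. We call $H$ *strongly linearized* if $x'$ and $x''$ are irreducible whenever $x$ is irreducible and $S,T$ are nonempty.

**The order.** Let $\Pi[I]$ be the set of partitions of $I$. For $X\in\Pi[I]$ put

$$x^X=\prod_{B\in X}x|_B,$$

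and write $y\le x$ if $y=x^X$ for some $X$. Let $X|_S$ denote the partition induced on $S$, and $X\wedge Y$ the coarsest common refinement. By (1),

$$(x^X)|_S=(x|_S)^{X|_S},\qquad (x^X)^Y=x^{X\wedge Y}.\tag{2}$$

The relation $\le$ is reflexive, and (2) makes it transitive. It is also antisymmetric: if $y=x^X$ and $x=y^Y$, then $x=x^{X\wedge Y}$, so $y=(x^{X\wedge Y})^X=x^{X\wedge Y}=x$.

Every partition is a meet of partitions with at most two blocks. So for cocommutative $H$ this is Marberg's order, which is generated by the relations $\nabla_{S,T}\Delta_{S,T}(x)\le x$.

Put $0_x=\prod_{i\in I}x|_{\{i\}}$. By (2), $0_y=0_x$ whenever $y\le x$, so $0_x$ is the least element below $x$. Let $\mu(\cdot,\cdot)$ be the Möbius function of $P[I]$, and put $\mu(x)=\mu(0_x,x)\in\mathbb Z$. Define

$$p_x=\sum_{y\le x}\mu(y,x)\,y,\qquad m_x=\sum_{y\ge x}\mu(x,y)\,p_y,\qquad e_x=\sum_{y\le x}\mu(y)\,p_y,\qquad h_x=\sum_{y\le x}|\mu(y)|\,p_y.$$

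Relabelling preserves products and restrictions, hence also the order. Each of these four families is therefore a set subspecies of $H$.

**Theorem 1** (Marberg [M1, §4.3]). *Let $H$ be commutative, cocommutative and strongly linearized. Then each of $p,m,e,h$ is a basis of $H$. For $I=S\sqcup T$, $a\in P[S]$, $b\in P[T]$ and $x\in P[I]$,*

$$p_ap_b=p_{ab},\qquad e_ae_b=e_{ab},\qquad h_ah_b=h_{ab},\qquad m_am_b=\sum_{\substack{y\in P[I]\\ y|_S=a,\ y|_T=b}}m_y,$$

$$\Delta_{S,T}(u_x)=u_{x|_S}\otimes u_{x|_T}\qquad\text{for }u\in\{e,h\},$$

$$\Delta_{S,T}(u_x)=\begin{cases}u_{x|_S}\otimes u_{x|_T}&\text{if }x\in\operatorname{im}\nabla_{S,T},\\0&\text{otherwise,}\end{cases}\qquad\text{for }u\in\{p,m\}.$$

*The changes of basis $p\leftrightarrow h$, $p\leftrightarrow m$ and $e\leftrightarrow h$ are isomorphisms of connected monoids, comonoids and Hopf monoids, respectively. Moreover, $H$ is strongly linearized in $e$ and in $h$, and strongly self-dual in $p$.*

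Here *strongly self-dual* means that products of basis elements are basis elements, and that each basis element on $S\sqcup T$ lies in $\operatorname{im}\nabla_{S,T}$ or in $\ker\Delta_{S,T}$.

## 2. Previous work and what is new

**The known proof.** Marberg takes the formulas for $p$ and $m$ from his companion paper [M2, Theorem 4.2.1]. For $e$ and $h$ he first computes $\mu(x)$, through the following chain of results:

1. the classification of strongly self-dual Hopf monoids in [M2];
2. a structure theorem, proved by induction, identifying $H$ with a Hopf monoid of labeled set partitions;
3. an identification of the interval below an irreducible element with a partition lattice;
4. a second induction for general lower intervals;
5. the known Möbius function of the partition lattice.

The resulting formula shows that $\mu$ is multiplicative and nonzero. Rescaling $p$ by $\mu$ or $|\mu|$ is then an automorphism, which gives the claims about $e$ and $h$.

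Later work offers other routes to some of these inputs. Sanchez [Sa] showed that the product and coproduct form a Galois connection. He deduced the coproduct formula for $p$ from Rota's theorem on Galois connections [R]. Penaguiao [P] proved unique factorization for commutative monoids with restrictions. I know of no later proof of the whole theorem.

**What is new.** The contribution is a simpler proof, which quotes none of these results. It rests on three changes.

- If $M$ is the Möbius matrix, the four families are the columns of $M$, of $MM^t$, and of $MWM^{-1}$ for two diagonal matrices $W$. Each formula becomes a one-line matrix calculation, without Rota's theorem.
- Multiplicativity of $\mu$ is read off from one coefficient of $p_ap_b=p_{ab}$, before any value of $\mu$ is known. The formulas for $e$ and $h$ therefore need no structure theory, and they hold without strong linearization.
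- Nonvanishing of $\mu$ follows from a test on pairs and a sum of signs. The structure and interval theorems are no longer inputs. Section 4 derives both from the same test.

**Borrowed ideas.** The language of restrictions is due to Schmitt [Sc]; see also [AM1, §8.7]. The operation $x\mapsto x^X$ is a case of the Tits monoid action in [AM2]. Lemma 2, which we reprove, restates properties (A) and (B) of [M2]. Its first part is Sanchez's Galois connection, which he also expresses through the zeta function. Rescaling $p$ by a multiplicative weight is Marberg's idea. Summing signs of permutations is a classical way to find the Möbius function of the partition lattice.

## 3. Proof of Theorem 1

### 3.1. The formulas

In this subsection $H$ is cocommutative but need not be strongly linearized. Fix $I=S\sqcup T$, and write $\nabla=\nabla_{S,T}$ and $\Delta=\Delta_{S,T}$.

**Lemma 2.** *Let $a\in P[S]$, $b\in P[T]$ and $x\in P[I]$.*

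*(i) $ab\le x$ if and only if $a\le x|_S$ and $b\le x|_T$.*

*(ii) $x\le ab$ if and only if $x=cd$ for some $c\le a$ and $d\le b$.*

*Proof.* Restriction preserves the order by (2), which gives "only if" in (i). The identity $(x|_S)^X(x|_T)^Y=x^{X\cup Y}$ gives "if".

In (ii), "if" follows from (i). The identity $(ab)^X=a^{X|_S}\,b^{X|_T}$, which follows from (1), gives "only if". ∎

Regard linear maps as matrices in the bases $P[I]$ and $P[S]\times P[T]$. The transposes of $\nabla$ and $\Delta$ are

$$\nabla^t x=\begin{cases}x|_S\otimes x|_T&\text{if }x\in\operatorname{im}\nabla,\\0&\text{otherwise,}\end{cases}\qquad\qquad \Delta^t(a\otimes b)=\sum_{y|_S=a,\ y|_T=b}y.$$

An operator $A$ defined on every component of $H$ acts on $H[S]\otimes H[T]$ as $A\otimes A$. We write $A$ for this action too. The convention respects composition, inverses and transposes.

Define the zeta matrix by $Zx=\sum_{y\le x}y$. Lemma 2 says that

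$$\boxed{\ \nabla^tZ=Z\Delta,\qquad Z\nabla=\nabla Z.\ }\tag{3}$$

Indeed, part (i) equates the coefficients of $a\otimes b$ in $\nabla^tZx$ and in $Z\Delta x$. Part (ii), with injectivity of the product, gives $Z(ab)=(Za)(Zb)$.

**The family $p$: invert.** Let $M=Z^{-1}$. By the definition of the Möbius function, $Mx=p_x$. Multiplying (3) by $M$ on the left and right gives

$$\Delta M=M\nabla^t,\qquad \nabla M=M\nabla.\tag{4}$$

These are the two formulas for $p$.

**The family $m$: transpose.** Since $M^tx=\sum_{y\ge x}\mu(x,y)\,y$, we have $m_x=MM^tx$. Transposing (4) gives $\nabla M^t=M^t\Delta^t$ and $\nabla^tM^t=M^t\nabla^t$. Hence

$$\nabla MM^t=M\nabla M^t=MM^t\Delta^t,\qquad \Delta MM^t=M\nabla^tM^t=MM^t\nabla^t.$$

These are the two formulas for $m$.

**The families $e$ and $h$: conjugate.** Compare the coefficients of $0_{ab}=0_a0_b$ in $p_{ab}=p_ap_b$. Since the product is injective, we get

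$$\mu(ab)=\mu(a)\mu(b).\tag{5}$$

Let $W$ be either of the diagonal matrices $x\mapsto\mu(x)x$ and $x\mapsto|\mu(x)|x$. Then $F=MWZ$ sends $x$ to $e_x$ or to $h_x$, respectively.

By (5), $W$ commutes with $\nabla$. Being symmetric, it also commutes with $\nabla^t$. Thus $F$ commutes with $\nabla$, because all three of its factors do. By (4) and (3),

$$\Delta F=M\nabla^tWZ=MW\nabla^tZ=MWZ\Delta=F\Delta.$$

These are the formulas for $e$ and $h$.

### 3.2. The families are bases

The matrices $M$ and $MM^t$ are invertible, so $p$ and $m$ are bases. The matrix $MWZ$ is invertible exactly when $\mu$ never vanishes. We now use strong linearization to prove that it never does.

**Lemma 3** (pair test). *Let $H$ be strongly linearized, not necessarily cocommutative. Suppose $y=\prod_{B\in X}q_B$, where $X\in\Pi[I]$ and each $q_B\in P[B]$ is irreducible. Then $y$ determines $X$ and all the $q_B$.*

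*Proof.* Take distinct $i,j\in I$ and apply (1). If they lie in the same block $B$, then $y|_{\{i,j\}}=q_B|_{\{i,j\}}$, which is irreducible. Otherwise $y|_{\{i,j\}}=y|_{\{i\}}\,y|_{\{j\}}$, which is not. So $y$ determines $X$, and then $q_B=y|_B$. ∎

**Lemma 4.** *Under the hypotheses of Theorem 1, if $x\in P[I]$ is irreducible and $|I|=n$, then $\mu(x)=(-1)^{n-1}(n-1)!$.*

*Proof.* The number $c_n=(-1)^{n-1}(n-1)!$ is the sum of the signs of the $n$-cycles on $I$. We induct on $n$. If $n=1$, then $x=0_x$ and $\mu(x)=1$.

Let $n\ge2$, so that $x\ne0_x$. Every restriction of $x$ to a nonempty set is irreducible, so the elements $x^X$ are distinct by Lemma 3. The defining recursion of $\mu$, together with (5), gives

$$0=\sum_{y\le x}\mu(y)=\sum_{X\in\Pi[I]}\ \prod_{B\in X}\mu(x|_B).$$

Grouping the permutations $\sigma$ of $I$ by their partitions into cycles gives

$$0=\sum_\sigma\operatorname{sgn}\sigma=\sum_{X\in\Pi[I]}\ \prod_{B\in X}c_{|B|}.$$

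By induction, the terms of the two right-hand sums agree for every $X\ne\{I\}$. So they agree for $X=\{I\}$ as well, that is, $\mu(x)=c_n$. ∎

Every element is a product of irreducibles. By (5) and Lemma 4, $\mu$ never vanishes, so $e$ and $h$ are bases.

The three changes of basis in Theorem 1 are isomorphisms of the stated kinds because the corresponding formulas agree. The maps $x\mapsto e_x$ and $x\mapsto h_x$ are Hopf automorphisms, so they carry strong linearization from $P$ to $e$ and $h$. Finally, $p$ is closed under products, and $p_x$ lies in $\operatorname{im}\nabla$ if $x$ does and in $\ker\Delta$ otherwise. So $H$ is strongly self-dual in $p$. This completes the proof of Theorem 1. ∎

Marberg's corollary that $e_x\mapsto h_x$ is an involution also follows, since this map sends $p_x$ to $\frac{\mu(x)}{|\mu(x)|}p_x$.

**Remark.** Suppose $H$ is commutative, cocommutative and merely linearized. The proof shows that all eight formulas still hold; for $p$ and $m$ this generality is already in [M2]. It also shows that $e$ and $h$ are bases exactly when $\mu$ is nonzero on all irreducibles.

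This condition can fail. Take hypergraphs, with disjoint union as the product and with $x|_S$ keeping the edges contained in $S$. Let $x$ have vertices $1,\dots,5$ and edges $123,234,345$. The edge sets strictly below $x$ are

$$\varnothing,\quad\{123\},\quad\{234\},\quad\{345\},\quad\{123,234\},\quad\{234,345\}.$$

Hence $\mu(x)=-(1-3+2)=0$.

## 4. The two characterizations

We finish by deriving the two theorems of [M1, §4.2], on which the original proof depends.

Let $\mathbb KQ$ be a linearized connected comonoid. The Hopf monoid $\mathcal S(\mathbb KQ)$ has as its basis the labeled partitions $\{(B,q_B):B\in X\}$ with $q_B\in Q[B]$. Its product is union. Its coproduct $\Delta_{S,T}$ applies $\Delta_{B\cap S,B\cap T}$ to each label and collects the left and right factors into two labeled partitions, discarding empty blocks. Its irreducibles are the one-block partitions, so it is strongly linearized. The converse is as follows.

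**Theorem 5** (Marberg). *Let $H$ be commutative and strongly linearized, not necessarily cocommutative. Let $Q\subseteq P$ consist of $1$ and the irreducibles. Then $\mathbb KQ$ is a linearized connected subcomonoid. There is a unique Hopf isomorphism $\mathcal S(\mathbb KQ)\to H$ sending each one-block partition to its label, and it maps the labeled partitions onto $P$.*

*Proof.* The first claim restates strong linearization. Send $\{(B,q_B):B\in X\}$ to $\prod_{B\in X}q_B$. This is the only unital multiplicative map with the required values, and it commutes with relabelling. It is onto $P$ because factorizations exist, and injective by Lemma 3.

Write $\Delta_{B\cap S,B\cap T}(q_B)=q_B'\otimes q_B''$. Repeated use of the compatibility axiom in $H$ gives

$$\Delta_{S,T}\Big(\prod_Bq_B\Big)=\Big(\prod_Bq_B'\Big)\otimes\Big(\prod_Bq_B''\Big).$$

This is the rule defining the coproduct of $\mathcal S(\mathbb KQ)$, so the map preserves coproducts. ∎

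The next theorem is also Marberg's, with condition (b) added.

**Theorem 6.** *For commutative, cocommutative, linearized $H$, the following are equivalent.*

*(a) $H$ is strongly linearized.*

*(b) Every restriction of an irreducible element to a two-element set is irreducible.*

*(c) For every irreducible $x\in P[I]$, the sets $\{y:y\le x\}$ and $\Pi[I]$ have the same size.*

*When these hold and $x$ is irreducible, $X\mapsto x^X$ is a poset isomorphism from $\Pi[I]$, ordered by refinement, onto $\{y:y\le x\}$.*

*Proof.* Let $x\in P[I]$ be irreducible. The map $X\mapsto x^X$ is onto by definition, so (c) says that it is injective.

Clearly (a) implies (b). Assume (b), and let $i\ne j$. By (2), $(x^X)|_{\{i,j\}}$ is irreducible exactly when $i$ and $j$ lie in the same block of $X$. So $x^X$ determines $X$, which gives (c).

Suppose (a) fails. By cocommutativity, there are an irreducible $x$ and a decomposition $I=A\sqcup B\sqcup T$ into nonempty sets such that $x|_{A\cup B}=ab$ with $a\in P[A]$ and $b\in P[B]$. By (1), $a=x|_A$ and $b=x|_B$. Hence $x^{\{A\cup B,\,T\}}=x^{\{A,B,T\}}$, and (c) fails.

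Finally, by (2), $x^X\le x^Y$ means that $x^X=x^{Y\wedge V}$ for some $V\in\Pi[I]$. Given injectivity, this says that $X=Y\wedge V$ for some $V$, that is, $X$ refines $Y$. ∎
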